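\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Short proofs of duality and of the exact correlations\\
for the open multispecies stirring process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Casini, Frassek and Giardin\`a proved that the multispecies stirring process with reservoirs has an absorbing dual on any graph and for any maximal occupancy. They also computed all of its stationary correlations on the chain with one particle per site. Their proofs use the $gl(N)$ symmetry and the matrix product ansatz. We give elementary proofs of both theorems from one graphical construction. The duality function is the probability that two random arrangements of colours agree, and the two sides of the duality relation are two ways of averaging this event. The absorption probabilities on the chain come from a product whose harmonicity is a single telescoping sum.
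\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivations.}
A particle system coupled to reservoirs of different densities relaxes to a steady state that carries a current and is rarely known explicitly. Duality, used in this setting since \cite{KMP} and developed in \cite{GKRV,CGGR}, expresses the correlations of such a state through finitely many dual particles that the reservoirs absorb. An exact solution then requires two things: a duality relation, and the absorption probabilities. For the multispecies stirring process both are supplied by the two theorems of Casini, Frassek and Giardin\`a \cite{CFG}. The purpose of this note is to prove these theorems in full, as directly as possible.

\paragraph{The model.}
Each vertex of a graph holds at most $\nu$ particles, of $N-1$ possible species. Particles and holes are exchanged along the edges and resampled by reservoirs \cite{Zhou,Vanicat}. In \cite{CFG} the duality is derived from the Casimir element of $gl(N)$ in the bulk and from a conjugation of the generator at the reservoirs. The correlations on the chain with $\nu=1$ are derived from the matrix product ansatz of \cite{DEHP,Vanicat} and two similarity transformations, as in the single species computation of \cite{Frassek}.

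Probabilistic arguments are known for parts of this picture. For $\nu=1$, following stirring lines backward in time is classical \cite{Harris,Liggett}; see \cite{Salez,SS} for systems with reservoirs. Splitting a site into $\nu$ levels is the ladder construction of \cite[Section~4.1]{GKRV}. Kuan \cite{Kuan} passes from the ladder to the occupation numbers by a Rogers--Pitman intertwining. For one species on the chain, a formula for the joint occupation probabilities goes back to Kingman \cite{Kingman}, as recalled in \cite{SS}.

The closest earlier work is that of Astoquillca, Floreani and Gonz\'alez-Casanova \cite{AFG}, for $N=2$ and $\nu=1$. They show that the steady state is a mixture of product measures, and reduce the weights by inclusion--exclusion to the probability that all dual particles leave on the same side. We follow this reduction. They obtain the latter probability in two ways. One is an induction on the number of particles, with separate cases for adjacent particles and for particles at the boundary. The other is a coupling of chains of different lengths.

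\paragraph{Organization of the paper and main results.}
Section~\ref{sec:model} defines the process and its graphical construction. Section~\ref{sec:duality} proves the absorbing duality (Theorem~\ref{thm:duality}). The simplification there is to randomize the levels of \emph{both} processes independently, after which no intertwining or commutation relation has to be checked. Section~\ref{sec:chain} proves the formula for the correlations (Theorem~\ref{thm:corr}). The simplification there is to work with a product over \emph{all sites}, in which an exchange alters only one factor, so that no induction, case analysis or coupling is needed. The same product gives an exact sampler of the steady state (Corollary~\ref{cor:sampler}). Section~\ref{sec:ext} treats reservoirs of arbitrary strength. Theorems~\ref{thm:duality} and~\ref{thm:corr} are Theorems~1 and~2 of \cite{CFG}. Our proofs use only basic facts about Poisson processes and finite Markov chains.

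\section{The stirring process with reservoirs}\label{sec:model}

\subsection{The generator}

Fix a finite graph $G=(V,\mathcal E)$ and integers $N\ge2$, $\nu\ge1$. There are $N$ \emph{colours}, denoted by $A,B$. The colours $a\in\{1,\dots,N-1\}$ are the species, and the colour $N$ is a hole. The state space $\Omega$ consists of the arrays $\bm n=(n^x_A)$ of non-negative integers with $\sum_A n^x_A=\nu$ for all $x\in V$. Given $\omega_{x,y}\ge0$, $\Gamma_x\ge 0$ and $\alpha^x_A>0$, the process $\bm n(t)$ has generator
\begin{align}
\cL&=\sum_{(x,y)\in\mathcal E}\omega_{x,y}\cL_{x,y}+\sum_{x\in V}\Gamma_x\cL_x,\label{eq:gen}\\
\cL_{x,y}F(\bm n)&=\sum_{A,B=1}^N n^x_An^y_B\big[F(\bm n-\bm\delta^x_A+\bm\delta^x_B+\bm\delta^y_A-\bm\delta^y_B)-F(\bm n)\big],\notag\\
\cL_{x}F(\bm n)&=\sum_{A,B=1}^N \alpha^x_An^x_B\big[F(\bm n+\bm\delta^x_A-\bm\delta^x_B)-F(\bm n)\big],\notag
\end{align}
where $\bm\delta^x_A$ is one unit of colour $A$ at $x$. We set $|\alpha^x|=\sum_A\alpha^x_A$ and $\rho^x_A=\alpha^x_A/|\alpha^x|$.

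\subsection{Graphical construction}\label{sec:graphical}

Give each site $\nu$ \emph{slots}. An \emph{arrangement} $\sigma$ assigns a colour to every slot, and $[\sigma]\in\Omega$ counts the colours at each site. Take independent Poisson processes of marks on the time axis $\mathbb R$:
\begin{itemize}
\item For each edge $(x,y)$, each pair formed by a slot at $x$ and a slot at $y$ receives \emph{swap marks} at rate $\omega_{x,y}$. Such a mark exchanges the contents of the two slots.
\item Each slot at $x$ receives \emph{reservoir marks} at rate $\Gamma_x|\alpha^x|$. Such a mark carries an independent colour of law $\rho^x$, which it writes into the slot.
\end{itemize}
Let $\sigma_t$ be the result of applying the marks in $(0,t]$ to $\sigma$. If the current counts are $\bm n$, then $n^x_An^y_B$ pairs of slots across $(x,y)$ have colours $(A,B)$, and each of the $n^x_B$ slots of colour $B$ at $x$ is recoloured $A$ at rate $\Gamma_x\alpha^x_A$. These are the rates of \eqref{eq:gen}. Hence $[\sigma_t]$ is the process $\bm n(t)$ started from $[\sigma]$.

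The \emph{line} from slot $i$ at time $t$ runs backward in time, changes slot at each swap mark it meets, and stops at the first reservoir mark it meets. Lines do not depend on the colours of the marks, and they have two properties.
\begin{enumerate}
\item[(i)] If the line from $i$ stops during $(0,t]$, then $\sigma_t(i)$ is the colour of the mark where it stops. Otherwise it reaches a slot $j$ at time $0$, and $\sigma_t(i)=\sigma(j)$.
\item[(ii)] Lines from different slots at time $t$ never meet, because swaps are bijections. In particular, they stop at different marks.
\end{enumerate}

\section{Duality}\label{sec:duality}

\subsection{Statement}

Attach an absorbing site $u(x)$ to each $x\in V$. A dual configuration $\bm\xi$ consists of an element $\bm\xi|_V=(\xi^x_A)$ of $\Omega$ and of non-negative integers $\xi^{u(x)}_a$, $a<N$. The dual process $\bm\xi(t)$ has generator
\begin{equation}\label{eq:dualgen}
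\begin{split}
\widetilde\cL&=\sum_{(x,y)\in\mathcal E}\omega_{x,y}\cL_{x,y}+\sum_{x\in V}\Gamma_x\widetilde\cL_x,\\
\widetilde\cL_xF(\bm\xi)&=|\alpha^x|\sum_{a=1}^{N-1}\xi^x_a\big[F(\bm\xi-\bm\delta^x_a+\bm\delta^x_N+\bm\delta^{u(x)}_a)-F(\bm\xi)\big].
\end{split}
\end{equation}

\begin{theorem}[Absorbing duality]\label{thm:duality}
Let
\begin{equation}\label{eq:D}
D(\bm n,\bm\xi)=w(\bm\xi)\prod_{x\in V}\Bigg(\frac{\xi^x_N!}{\nu!}\prod_{a=1}^{N-1}\frac{n^x_a!}{(n^x_a-\xi^x_a)!}\Bigg),
\qquad
w(\bm\xi)=\prod_{x\in V}\prod_{a=1}^{N-1}(\rho^x_a)^{\xi^{u(x)}_a},
\end{equation}
where $\xi^x_N=\nu-\sum_{a<N}\xi^x_a$, and $D=0$ if some $\xi^x_a$ exceeds $n^x_a$. Then, for all $\bm n$, $\bm\xi$ and $t\ge0$,
\begin{equation}\label{eq:duality}
\EE_{\bm n}\big[D(\bm n(t),\bm\xi)\big]=\EE_{\bm\xi}\big[D(\bm n,\bm\xi(t))\big].
\end{equation}
\end{theorem}

Each process visits finitely many states, so differentiating at $t=0$ also gives the duality of the generators.

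\subsection{Proof of Theorem~\ref{thm:duality}}

Say that an arrangement $\sigma$ \emph{fits} an arrangement $\zeta$ if $\sigma(i)=\zeta(i)$ whenever $\zeta(i)\ne N$.

\paragraph{The duality function is a probability.}
Suppose that $[\sigma]=\bm n$ and $[\zeta]=\bm\xi|_V$, that \emph{either one} of $\sigma,\zeta$ is uniformly random with these counts, and that the other is fixed. Then
\begin{equation}\label{eq:urn}
D(\bm n,\bm\xi)=w(\bm\xi)\,\PP(\sigma\text{ fits }\zeta).
\end{equation}
Indeed, if $\sigma$ is uniform, then at each site $x$ we independently draw $\nu-\xi^x_N$ balls without replacement from an urn of composition $n^x$. Of the $\nu!/\xi^x_N!$ ordered draws, exactly $\prod_{a<N} n^x_a!/(n^x_a-\xi^x_a)!$ show the colours prescribed by $\zeta$. The other case is the same, since shuffling the slots of $\zeta$ by a permutation $\pi$ has the same effect on the event as shuffling those of $\sigma$ by $\pi^{-1}$.

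\paragraph{Averaging in two ways.}
Now take both $\sigma$ and $\zeta$ uniform with these counts, independent of each other and of the marks. Run $\sigma$ forward from time $0$ to get $\sigma_t$. Place $\zeta$ at time $t$ and let its particles follow their lines. A particle that stops at a reservoir mark at $x$ leaves a hole and is added to those already at $u(x)$. After backward time $s\le t$, denote the arrangement by $\zeta_s$ and the full dual configuration by $\bm\xi(s)$. The reversed marks are Poisson with the same rates. So the count of rates in Section~\ref{sec:graphical} shows that $\bm\xi(s)$ is the process \eqref{eq:dualgen} started from $\bm\xi$.

Let $\mathcal F$ be generated by everything except the colours of the marks. By (i), $\sigma_t$ fits $\zeta$ if and only if $\sigma$ fits $\zeta_t$ and every absorbed particle has stopped at a mark of its own colour. For a particle of species $a$ absorbed at $u(x)$, this has conditional probability $\rho^x_a$, which is the factor by which its absorption multiplies $w$. By (ii), these events are conditionally independent. Therefore
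\begin{equation}\label{eq:path}
w(\bm\xi)\,\PP(\sigma_t\text{ fits }\zeta\mid\mathcal F)=w(\bm\xi(t))\,\one\{\sigma\text{ fits }\zeta_t\}.
\end{equation}
Take expectations. On the left, $\zeta$ is uniform and independent of $\sigma_t$, so \eqref{eq:urn} gives $\EE[D([\sigma_t],\bm\xi)]$. On the right, $\sigma$ is uniform and independent of $(\zeta_t,\bm\xi(t))$, so \eqref{eq:urn} gives $\EE[D(\bm n,\bm\xi(t))]$. This is \eqref{eq:duality}. \qed

\section{Correlations and steady state on the chain}\label{sec:chain}

\subsection{Statement}

Let $\nu=1$ and $V=\{1,\dots,L\}$, with swaps at rate $1$ between neighbours. The left reservoir acts at site $1$ with parameters $\alpha_A$, and the right one acts at site $L$ with parameters $\beta_A$. As in \cite{CFG}, assume $\sum_A\alpha_A=\sum_A\beta_A=1$, so that every kind of mark has rate $1$. Let $\mu$ be the steady state, and let $(Y_1,\dots,Y_L)$ be colours with law $\mu$.

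The line from site $x$ at time $0$ is a random walk on a finite chain, killed at the ends, so it stops almost surely. Put $T_x=1$ if it stops at the left reservoir and $T_x=0$ otherwise. The absorption probabilities of labelled dual particles started at $x_1,\dots,x_m$ are
\[
\cP_{x_1,\dots,x_m}(t_1,\dots,t_m)=\PP(T_{x_1}=t_1,\dots,T_{x_m}=t_m).
\]

\begin{theorem}[Steady-state correlations]\label{thm:corr}
For $1\le x_1<\dots<x_m\le L$ and $a_1,\dots,a_m\in\{1,\dots,N-1\}$,
\begin{equation}\label{eq:corr}
\EE\Bigg[\prod_{k=1}^m\one\{Y_{x_k}=a_k\}\Bigg]=\sum_{t_1,\dots,t_m=0}^1\Bigg(\prod_{k=1}^m\alpha_{a_k}^{t_k}\beta_{a_k}^{1-t_k}\Bigg)\cP_{x_1,\dots,x_m}(t_1,\dots,t_m),
\end{equation}
and
\begin{equation}\label{eq:abs}
\cP_{x_1,\dots,x_m}(t_1,\dots,t_m)=\sum_{c_1=t_1}^1\cdots\sum_{c_m=t_m}^1 f(\bm c)\prod_{j=1}^m(-1)^{c_j-t_j}g_j(\bm c),
\end{equation}
where, with $|\bm c|=c_1+\dots+c_m$,
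\begin{equation}\label{eq:fg}
f(\bm c)=\frac{(L+1-|\bm c|)!}{(L+1)!},\qquad g_j(\bm c)=\Big(L+2-x_j-\sum_{k=j}^mc_k\Big)^{c_j}.
\end{equation}
\end{theorem}

\paragraph{Example.}
For $x<y$ we get $\cP_x(1)=\frac{L+1-x}{L+1}$ and $\cP_{x,y}(1,1)=\frac{(L-x)(L+1-y)}{L(L+1)}$. Hence
\[
\operatorname{Cov}\big(\one\{Y_x=a\},\one\{Y_y=b\}\big)=-\frac{x(L+1-y)}{L(L+1)^2}(\alpha_a-\beta_a)(\alpha_b-\beta_b).
\]

\subsection{Proof of Theorem~\ref{thm:corr}}

\paragraph{Step 1: the colours are independent given the lines.}
Start the process from any configuration far in the past. As soon as the starting time lies beyond the ends of all $L$ lines, (i) shows that the colour of $x$ at time $0$ is that of the mark where its line stops. So the steady state is unique, and we may take these colours as the $Y_x$. By (ii), they are independent given $(T_1,\dots,T_L)$, with law $\alpha$ where $T_x=1$ and law $\beta$ where $T_x=0$. This proves \eqref{eq:corr}.

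\paragraph{Step 2: a telescoping sum.}
For $S\subseteq\{1,\dots,L\}$ let $v_x=|\{x,\dots,L+1\}\setminus S|$. We claim that
\begin{equation}\label{eq:h}
\PP(T_x=1\text{ for all }x\in S)=h(S):=\frac{v_1v_2\cdots v_L}{(L+1)!}.
\end{equation}
Follow the lines from $S$. Record the set of sites occupied by those that have not stopped, and jump to a cemetery state $\dagger$ if one of them stops on the right. This finite Markov chain ends in $\emptyset$ on the event in \eqref{eq:h}, and in $\dagger$ otherwise. Since $h(\emptyset)=1$, it suffices to show that $h$, extended by $h(\dagger)=0$, is harmonic.

Write $s_x=\one\{x\in S\}$. If $s_x=1$ then $v_x=v_{x+1}$, so we may define
\[
r_x=\frac{s_x}{v_x}=\frac{s_x}{v_{x+1}},\qquad 1\le x\le L.
\]
Recall that $v_{L+1}=1$. The marks act as follows.
\begin{center}
\begin{tabular}{lll}
mark & only effect on \eqref{eq:h} & relative change of $h$\\ \hline
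left reservoir & adds $s_1$ to $v_1$ & $r_1$\\
swap of $x$ and $x+1$ & adds $s_{x+1}-s_x$ to $v_{x+1}$ & $r_{x+1}-r_x$\\
right reservoir & multiplies $h$ by $1-s_L$ & $-r_L$
\end{tabular}
\end{center}
All rates are $1$, and
\begin{equation}\label{eq:tel}
r_1+\sum_{x=1}^{L-1}(r_{x+1}-r_x)-r_L=0.
\end{equation}
So $h$ is harmonic, which proves \eqref{eq:h}.

\paragraph{Step 3: inclusion--exclusion.}
On the sites of $\{1,\dots,L\}\setminus S$, the numbers $v_x$ take the values $2,3,\dots,L+1-|S|$ once each. For $S=\{x_j:c_j=1\}$ we also have $v_{x_j}=L+2-x_j-\sum_{k\ge j}c_k$. Thus \eqref{eq:h} reads
\[
\EE\Bigg[\prod_{j=1}^mT_{x_j}^{c_j}\Bigg]=f(\bm c)\prod_{j=1}^mg_j(\bm c),
\]
with $0^0=1$. Multiplying the identities $\one\{T_{x_j}=t_j\}=\sum_{c_j=t_j}^1(-1)^{c_j-t_j}T_{x_j}^{c_j}$ and taking expectations gives \eqref{eq:abs}. \qed

\medskip
The product in \eqref{eq:h} is not new. Up to factors $\alpha_a-\beta_a$, it is the ground state $\Psi''$ that \cite{CFG} extracts from the matrix product algebra. Cancellation by telescoping is also the mechanism behind the ansatz of \cite{DEHP}. The point of Step~2 is that here it takes place among the scalars $r_x$, so the algebra can be dispensed with.

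\subsection{Steady state}

\begin{corollary}[Exact sampling]\label{cor:sampler}
Choose $U_x$ uniformly in $\{x,\dots,L+1\}$, independently for $x=1,\dots,L$, and let $R=\{U_1,\dots,U_L\}$. Given $R$, colour the sites $1,\dots,L$ independently, with law $\beta$ in $R$ and law $\alpha$ outside $R$. The result has law $\mu$.
\end{corollary}

\begin{proof}
We have $\PP(S\cap R=\emptyset)=\prod_{x=1}^L v_x/(L+2-x)=h(S)$. By \eqref{eq:h} and inclusion--exclusion, $(\one\{x\notin R\})_{x\le L}$ has the same law as $(T_x)_{x\le L}$. Now apply Step~1.
\end{proof}

If $U_x$ is read as the parent of $x-1$, the sites outside $R$ are the leaves in $\{1,\dots,L\}$ of a random recursive tree rooted at $L+1$. The corollary is thus a multispecies relative of the descriptions of the exclusion process by permutations and increasing trees in \cite{CW,BLV,WBE}.

\section{Extension to reservoirs of arbitrary strength}\label{sec:ext}

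The normalization of $\alpha$ and $\beta$ can be removed. For one species, the corresponding absorption probabilities are in \cite{AFG}.

\begin{proposition}
Let $\sum_A\alpha_A=1/p$ and $\sum_A\beta_A=1/q$, with $p,q>0$. Then Theorem~\ref{thm:corr} holds with $p\alpha,q\beta$ in place of $\alpha,\beta$ in \eqref{eq:corr}, and with
\[
f(\bm c)=\prod_{j=1}^{|\bm c|}\frac1{L+p+q-j},\qquad g_j(\bm c)=\Big(L+1+q-x_j-\sum_{k=j}^mc_k\Big)^{c_j}.
\]
\end{proposition}

\begin{proof}
Step 1 is unchanged. In Step 2 take
\[
v_x=q+|\{x,\dots,L\}\setminus S|,\qquad h(S)=\frac{\prod_{x\in S}v_x}{\prod_{j=1}^{|S|}(L+p+q-j)},
\]
and define $r_x$ as before. Outside $S$ the $v_x$ take the values $q+1,\dots,q+L-|S|$. Hence $h(S)$ is $v_1\cdots v_L$ times a function of $|S|$, and swaps again contribute $r_{x+1}-r_x$. Right marks have rate $1/q$ and contribute $-s_L/q=-r_L$. Left marks have rate $1/p$. If $s_1=1$, such a mark deletes the factor $v_1$ from the numerator of $h$ and the factor $L+p+q-|S|=v_1+p$ from the denominator. So left marks contribute $s_1/v_1=r_1$, and \eqref{eq:tel} applies. Finally, $h(\{x_j:c_j=1\})=f(\bm c)\prod_jg_j(\bm c)$, and inclusion--exclusion concludes as in Step~3.
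\end{proof}

\end{document}
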